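# Generating Polynomials of Constraint Satisfaction Problems over Arbitrary Domains and Fields

Claude

*Autonomous unpublished manuscript*

**Abstract:** The solutions of a constraint satisfaction problem (CSP) can be listed as the monomials of a polynomial, whose complexity is measured in Valiant's algebraic model. Briquel and Koiran classified these polynomials for Boolean relations in characteristic other than 2, using oracle reductions for part of the classification. We classify them for every finite domain, every finite set of weighted constraints, and every field, and we prove completeness under $p$-projections. Over every field except $\mathbb F_2$, $\mathbb F_3$, and $\mathbb F_5$, an explicit criterion decides whether the polynomials have read-once formulas or include a VNP-complete family. Over the three remaining fields there is one further category, which has intermediate complexity unless the polynomial hierarchy collapses. As a consequence, Bürgisser's cut enumerator is VNP-complete under $p$-projections over every field other than these three. The proofs combine exact cancellation by unary weights with a decomposition of relations that have a conservative Mal'tsev polymorphism.

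**Keywords:** constraint satisfaction problem, generating polynomial, VNP-completeness, $p$-projection, Mal'tsev polymorphism, dichotomy theorem

**AMS subject classification:** 68Q15, 68Q17, 08A70

## 1. Background, Open Questions, and Main Results

A constraint satisfaction problem asks for an assignment that meets a list of local conditions. Its counting version is well understood. Creignou and Hermann [CH96] classified the Boolean case, Bulatov [Bul13] treated all finite domains, and Cai and Chen [CC17] added complex weights.

In Valiant's algebraic model [Val79], the corresponding object is a polynomial. Fix a field $K$, a finite domain $D$, and a finite set $\mathcal F$ of constraints $f:D^k\to K$. An instance $\Omega$ applies constraints from $\mathcal F$ to a set $V$ of variables. If $f_\Omega$ is the product of the applied constraints, the *generating polynomial* of $\Omega$ is
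$$P_\Omega=\sum_{x\in D^V} f_\Omega(x)\prod_{v\in V}X_{v,x_v}.$$
For $D=\{0,1\}$, let $Q_\Omega$ be obtained by setting every $X_{v,0}$ to 1. Independent set polynomials, Ising partition functions with external fields, and multivariate weight enumerators of codes are of this kind. Briquel and Koiran [BK09] stated the following dichotomy in characteristic other than 2.

> Let $\mathcal F$ be a finite set of Boolean relations. If they are all defined by affine equations with at most two variables each, then the polynomials $Q_\Omega$ are in VP. Otherwise, they include a family that is VNP-complete under $c$-reductions.

Three matters remain. First, the theorem covers neither larger domains nor weighted constraints. Second, it omits characteristic 2. Hrubeš [Hru16] later proved hardness over all fields for monotone 2-CNFs and for products of affine functions. Third, its affine case uses $c$-reductions, which are oracle reductions, in place of Valiant's $p$-projections. Briquel and Koiran remarked that projections seemed too weak for some of their results, and the two notions of completeness are known to differ [IM18].

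The third matter also arises for the *cut enumerator*
$$\mathrm{Cut}_n=\sum_{\{A,B\}}\ \prod_{i\in A,\,j\in B}X_{ij},$$
where $X_{ij}=X_{ji}$ and $\{A,B\}$ ranges over the partitions of $\{1,\dots,n\}$ into two nonempty sets. Bürgisser [Bür99, Bür00] showed that this family is intermediate over $\mathbb F_2$ unless the polynomial hierarchy collapses, and he asked about its status over $\mathbb Q$. De Rugy-Altherre [dRA12] gave the following answer.

> Over $\mathbb Q$, the cut enumerator is VNP-complete under $c$-reductions.

We settle all three matters. Call $\mathbb F_2$, $\mathbb F_3$, and $\mathbb F_5$ the *exceptional fields*. They are precisely the fields in which $t^4=1$ for every $t\ne0$. Call $\mathcal F$ *decomposable* if the following two conditions hold (Section 3 explains the terms).

- The supports of its constraints have a conservative Mal'tsev polymorphism and a conservative majority polymorphism.
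- Each constraint agrees on its support with a product of unary functions.

We say that $\mathcal F$ is *complete* if the generating polynomials of some polynomial-size family of instances are VNP-complete under $p$-projections. Over $\mathbb F_p$, we say that $\mathcal F$ is *intermediate* if its generating polynomials can be evaluated at points of $\mathbb F_p$ by polynomial-size Boolean circuits, while $\mathcal F$ is complete over $\mathbb F_{p^2}$. Unless the polynomial hierarchy collapses, an intermediate set yields a family outside VP and no VNP-complete family (Lemma 2.1).

**Theorem 1.1.** *Let $K$ be any field and let $\mathcal F$ be any finite set of $K$-valued constraints on a finite domain $D$.*

1. *If $\mathcal F$ is decomposable, then every $P_\Omega$ has a read-once formula of depth $O(|D|)$.*
2. *If $\mathcal F$ is not decomposable and $K$ is not exceptional, then $\mathcal F$ is complete.*
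3. *If $\mathcal F$ is not decomposable and $K$ is exceptional, then $\mathcal F$ is complete or intermediate. A non-decomposable set of relations is intermediate if it has a conservative Mal'tsev polymorphism, and complete otherwise.*

**Corollary 1.2.** *Let $\mathcal F$ be a finite set of Boolean relations, not all defined by affine equations with at most two variables each. Unless all the relations are affine and $K$ is exceptional, some polynomial-size family $(Q_{\Omega_n})$ is VNP-complete under $p$-projections. In the excluded case, if $K=\mathbb F_p$ and $\mathrm{Mod}_p\mathrm P\not\subseteq\mathrm{P/poly}$, then some such family lies outside VP and none is VNP-complete under $c$-reductions.*

In particular, $\mathbb F_3$ and $\mathbb F_5$ must be excluded from the affine case of [BK09], unless the hierarchy collapses. The argument there extracts homogeneous components, which requires enough field elements for interpolation.

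**Corollary 1.3.** *The cut enumerator is VNP-complete under $p$-projections over every non-exceptional field. Over an exceptional field $\mathbb F_p$, it is neither in VP nor VNP-complete under $c$-reductions, provided that $\mathrm{Mod}_p\mathrm P\not\subseteq\mathrm{P/poly}$.*

Several ingredients have close predecessors. Our gadgets are the T-constructions with free unary constraints of Yamakami [Yam12], who used signed unary weights to turn binary complex-valued constraints into $OR$. Lemma 4.2 adapts his technique to arbitrary fields. Cancellation by the weight $-1$ also appears in [BK09].

Recursion on shrinking domains is used for conservative counting problems by Chen et al. [CDG+15] and for knowledge compilation by Berkholz, Mengel, and Wilhelm [BMW24]. The lower bounds of [BMW24] concern circuits without cancellation. Bulatov and Kazeminia [BuK25] use rectangularity and Mal'tsev polymorphisms in conservative modular counting. Bodirsky and Moorhead [BM25] give a structure theory for conservative Mal'tsev algebras, to which the unweighted part of Section 7 is closely related. We prove the structural statements that we need directly.

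Section 2 fixes the terminology, Section 3 treats supports, and Section 4 develops the gadgets. Sections 5 and 6 give the easy and the hard cases, and Section 7 deals with the exceptional fields. Section 8 proves the theorem and its corollaries. One gadget construction is deferred to Section 9.

**Outline of the proof.** A $2\times2$ matrix with exactly one zero entry suffices for completeness over any field (Proposition 4.1). If no gadget produces such a matrix, then the supports have a conservative Mal'tsev polymorphism (Corollary 4.6). With a majority polymorphism as well, the solution sets split recursively into products and disjoint unions (Lemma 5.2). When decomposability fails in any other way, we obtain a nonsingular matrix with no zero entry. Outside the exceptional fields, such a matrix yields one with exactly one zero. Over the exceptional fields, if no such gadget exists, groups of variables interact through a single bit each. Evaluation then reduces to quadratic Gauss sums (Proposition 7.4).

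## 2. Basic Notions

### 2.1 Constraints, Restrictions, and Gadgets

A *constraint* is a function $f:D^k\to K$ with $k\ge1$. Its *support* is the set of tuples on which it is nonzero. We identify a relation with its indicator function. An instance may repeat variables within a constraint, and its *size* is the number of its variables and constraint applications.

A *box* is a product $\prod_vL_v$ of *lists* $L_v\subseteq D$. Functions on a box are extended by zero outside it. We name the elements of a two-element list 0 and 1 whenever convenient. For a relation $R$, we write $R_G$ for its projection onto a set $G$ of variables, and $R_{uv}$ for its projection onto two variables.

A *restriction* is a function obtained from some $f_\Omega$ by fixing and deleting some variables and confining the others to a box. A nonzero function on a box is *trimmed* if every value in every list occurs in its support. Generating polynomials of restrictions are defined in the same way as $P_\Omega$.

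We say that $\mathcal F$ *realizes* a function $g$ of variables $U$ if
$$g(x_U)=\sum_{x_{V\setminus U}}f_\Omega(x)\prod_{v\in V}\omega_v(x_v)$$
for some instance $\Omega$ on $V\supseteq U$ and some *weights* $\omega_v:D\to K$. The instance with its weights is a *gadget* for $g$. Realized functions are closed under products, multiplication by unary functions, and summation over a variable. Every restriction is realized.

A function on a product of two two-element lists is a $2\times2$ matrix. It is a *NAND matrix* if exactly one of its entries is zero.

### 2.2 Valiant's Classes and Reductions

We follow [Bür00]. A *projection* of a polynomial substitutes an indeterminate or a constant for each indeterminate. A family $(g_n)$ is a *$p$-projection* of $(h_n)$ if $g_n$ is a projection of $h_{t(n)}$ with $t$ polynomially bounded. A *$c$-reduction* is a polynomial-size arithmetic circuit over $K$ with oracle gates for $h_{t(n)}$. A *read-once formula* has unbounded fan-in and uses each indeterminate at most once.

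We use the following facts, which hold over every field.

- There is a family that is VNP-complete under $p$-projections, namely the Hamiltonian cycle polynomial [Val79].
- Every family in VNP has the form $g_n(Y)=\sum_{e\in\{0,1\}^{r(n)}}\phi_n(Y,e)$, where $r$ is polynomially bounded and $\phi_n$ is a polynomial-size formula [Val82; Bür00, Theorem 2.13].
- If $\varphi\in\#\mathrm P$, then $\sum_{e\in\{0,1\}^n}\varphi(e)\prod_iY_i^{e_i}$ defines a family in VNP [Bür00, Proposition 2.20].

The generating polynomials of a polynomial-size family of instances belong to VNP. Indeed, each value can be encoded by $|D|$ bits, and each constraint has a constant-size formula in these bits.

The next lemma justifies the word "intermediate." Its argument is due to Bürgisser [Bür99]; see also [MS16].

**Lemma 2.1.** *Assume $\mathrm{Mod}_p\mathrm P\not\subseteq\mathrm{P/poly}$. Let $(h_n)$ be a family over $\mathbb F_p$. If it can be evaluated at points of $\mathbb F_p$ by polynomial-size Boolean circuits, then it is not VNP-hard under $c$-reductions. If it is VNP-complete over $\mathbb F_{p^2}$, then it is not in VP.*

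**Proof.** If either assertion fails, then every VNP family over $\mathbb F_p$ can be evaluated by polynomial-size Boolean circuits. For $\varphi\in\#\mathrm P$, the family $\sum_e\varphi(e)\prod_iY_i^{e_i}Z_i^{1-e_i}$ is in VNP. Its value at $(Y,Z)=(e,1-e)$ is $\varphi(e)\bmod p$. This contradicts the assumption. $\Box$

The assumption holds unless the polynomial hierarchy collapses to its second level [Bür00, Theorem 5.22].

## 3. Supports and Polymorphisms

An operation $m:D^3\to D$ is a *polymorphism* of $\mathcal F$ if, applied coordinatewise, it preserves the support of every constraint in $\mathcal F$. The operation is

- *conservative* if $m(a,b,c)\in\{a,b,c\}$;
- *Mal'tsev* if $m(a,a,b)=m(b,a,a)=b$;
- a *majority* if $m(a,a,b)=m(a,b,a)=m(b,a,a)=a$.

We call $\mathcal F$ a *Mal'tsev set* if it has a conservative Mal'tsev polymorphism. The relations preserved by a conservative operation are closed under conjunction, projection, and intersection with boxes.

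A binary relation is *rectangular* if it contains $(a',b')$ whenever it contains $(a,b)$, $(a,b')$, and $(a',b)$. Equivalently, it is a union of *blocks* $A_i\times B_i$, where the $A_i$ are pairwise disjoint and so are the $B_i$. A relation $R$ is *tame* if, for every box $B$, all binary projections of $R\cap B$ are rectangular. Tameness passes to projections and to intersections with boxes. A relation preserved by a conservative Mal'tsev operation is tame.

Our first lemma is a variant of the characterization of affine relations in [CH96]. A subset of $\mathbb F_2^k$ is *affine* if it is closed under $t_1+t_2+t_3$.

**Lemma 3.1.** *Every tame relation $S\subseteq\{0,1\}^k$ is affine.*

**Proof.** For $k\le2$, the only non-affine relations have exactly three elements, and they are not rectangular. Let $k\ge3$. By induction, every relation obtained from $S$ by fixing or projecting away one coordinate is affine.

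Suppose that $t_1,t_2,t_3\in S$ but their sum is not in $S$. After renaming values, the sum is $0$. The projection omitting coordinate $i$ contains $0$, so the unit vector $e_i$ is in $S$ for every $i$. The affine set $S\cap\{x_i=0\}$ contains every $e_j$ with $j\ne i$ and omits $0$. It therefore consists of exactly the odd-weight vectors with $x_i=0$.

One of $t_1,t_2,t_3$ has even weight, so it must be the all-one vector $\mathbf 1$. Hence $k$ is even and $k\ge4$. The affine set $S\cap\{x_1=1\}$ contains $\mathbf 1$, $e_1$, and $e_1+e_2+e_3$, and so it contains $\mathbf 1+e_2+e_3$. This vector has even weight and a zero coordinate, a contradiction. $\Box$

**Lemma 3.2.** *Suppose that every restriction has tame support. Then $\mathcal F$ is a Mal'tsev set. If $\mathcal F$ has no conservative majority polymorphism, then the support of some restriction has a ternary projection of the form $\{(x,y,z)\in\mathbb F_2^3:x+y+z=c\}$.*

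**Proof.** We use the standard indicator instance. Its variables are the triples $(a,b,c)\in D^3$, with lists $\{a,b,c\}$. For every $f\in\mathcal F$ and all $t_1,t_2,t_3$ in its support, apply $f$ to the variables $(t_1[i],t_2[i],t_3[i])$. The support of this restriction is the set of conservative ternary polymorphisms.

Let $S$ be its projection onto the triples with at most two distinct entries. By Lemma 3.1, $S$ is affine. The three coordinate maps $D^3\to D$ give three elements of $S$. Any polymorphism extending their sum is Mal'tsev.

If $S$ is defined by equations with at most two variables each, then it also contains the coordinatewise majority of those three elements. This extends to a majority polymorphism. Otherwise, consider the equations valid on $S$ that are not sums of valid equations with at most two variables. Choose one with the fewest variables, say $k\ge3$.

No nontrivial valid equation uses a proper subset of these variables, since otherwise the chosen equation would be a sum of two shorter valid ones. The projection of $S$ onto these variables is thus the whole solution set of the chosen equation. Fixing $k-3$ of them gives the required restriction. $\Box$

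## 4. Gadgets with Unary Weights

All our completeness results come from the following proposition, which is proved in Section 9.

**Proposition 4.1.** *Suppose that $\mathcal F$ realizes a NAND matrix. Then there is a two-element list $\{0,1\}\subseteq D$, whose elements may be named in either order, with the following property. Every family $(g_n)$ in VNP is a $p$-projection of some polynomial-size family $(P_{\Omega_n})$. For each variable $v$, the projection either substitutes constants for all $X_{v,a}$, or substitutes 1 for $X_{v,0}$, an indeterminate for $X_{v,1}$, and 0 for the rest. In particular, $\mathcal F$ is complete.*

The *cross ratio* of a $2\times2$ matrix $M$ with no zero entry is $M_{00}M_{11}/(M_{01}M_{10})$. It equals 1 exactly when $M$ is singular. The exceptional fields arise from the next lemma.

**Lemma 4.2.** *Suppose that $\mathcal F$ realizes a matrix with no zero entry and cross ratio $\lambda\ne1$. If $\lambda\ne-1$, or if $K$ is not exceptional, then $\mathcal F$ realizes a NAND matrix.*

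**Proof.** Scale the rows and columns so that the matrix becomes $\lambda^{xz}$. Then $\mathcal F$ realizes
$$\sum_z(-1)^z\lambda^{xz}\lambda^{yz}=1-\lambda^{x+y}.$$
This is a NAND matrix if $\lambda\ne-1$.

Now let $\lambda=-1\ne1$, and choose $t\ne0$ with $t^4\ne1$. Give $z$ the weights $(t+1,t-1)$ instead. The resulting matrix has $2t$ on the diagonal and $2$ off the diagonal. Its cross ratio is $t^2\ne\pm1$, so the first case applies. $\Box$

Summation can cancel entries that we need to keep. The next three lemmas prevent this. In the first, each variable $v$ has its own tuple $(W_{v,a})_a$ of indeterminate weights.

**Lemma 4.3.** *Let $p_1,\dots,p_r$ be nonzero polynomials, with $p_i$ homogeneous of degree $d_i$ in each tuple $(W_{v,a})_a$. If $\sum_id_i\le|K|$, then some substitution from $K$ makes all $p_i$ nonzero.*

**Proof.** A nonzero form of degree $d\le|K|$ is nonzero at some point. This is standard if each individual degree is less than $|K|$. Otherwise the form contains a monomial $W^d$, and it is nonzero at a unit vector. Now substitute into $\prod_ip_i$ one tuple at a time. At each step, apply this observation to the nonzero coefficient of one monomial in the remaining tuples. $\Box$

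If the variables of a function are split into sets $G$ and $H$, we view the function as a matrix. Its rows are the assignments to $G$, and its columns are the assignments to $H$.

**Lemma 4.4.** *If such a matrix $f$ has rank at least 2, then there are rows $x,x'$ and columns $y,y'$ with the following properties. Their $2\times2$ submatrix $M$ is nonsingular. On the smallest box $B$ containing $(x,y)$ and $(x',y')$, the function $f$ vanishes outside the four positions of $M$.*

**Proof.** Choose a nonsingular $2\times2$ submatrix that minimizes the sum of the Hamming distances $d(x,x')+d(y,y')$.

Suppose that another row $x''$ of $B$ is nonzero on the columns $y,y'$. On those columns, it is independent of row $x$ or of row $x'$. It is strictly closer to each of them than they are to each other, which contradicts minimality. The same argument applies to columns.

Finally, suppose that $f(x'',y'')\ne0$ for another row $x''$ and another column $y''$ of $B$. Choose $y^\circ\in\{y,y'\}$ with $f(x,y^\circ)\ne0$. The rows $x,x''$ and the columns $y^\circ,y''$ form a nonsingular diagonal submatrix with a smaller sum of distances. $\Box$

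Whenever we use this lemma, $v\in G$ and $w\in H$ will denote variables with $x_v\ne x'_v$ and $y_w\ne y'_w$. Confining $f$ to $B$ and summing over all variables except $v,w$ gives exactly $M$.

**Lemma 4.5.** *If some restriction has a support that is not tame, then $\mathcal F$ realizes a NAND matrix.*

**Proof.** Some restriction has two variables $x,y$ with lists $\{0,1\}$ on which its support projects to $\{00,01,10\}$. Choose such a restriction with the smallest total list size. Let $T_{00},T_{01},T_{10}$ be the sets of support tuples over the three pairs.

Suppose that one of these sets, $T$, takes two values $e\ne e'$ at some variable $z$. By minimality, deleting either value from $L_z$ empties one of the three sets, and that set is not $T$. Hence the other two sets are constant at $z$, with values $e$ and $e'$ in some order.

One of the conditions $x=0$ and $y=0$ keeps $T$ and exactly one other set. Impose it, and confine $z$ to $\{e,e'\}$. The projection onto $z$ and the remaining one of $x,y$ now has exactly three pairs. This contradicts minimality.

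Thus each of the three sets is a singleton. Summing over all variables except $x,y$ gives a NAND matrix. $\Box$

Lemmas 3.2 and 4.5 give the following.

**Corollary 4.6.** *Over any field, a set that realizes no NAND matrix is a Mal'tsev set.*

## 5. Linked Variables and Read-Once Formulas

Let $R$ be a trimmed tame relation. Two distinct variables $u,v$ are *linked* if $R_{uv}\ne L_u\times L_v$. In that case $R_{uv}$ has at least two blocks.

**Lemma 5.1.** *Being equal or linked is an equivalence relation. If $G$ is a class with at least two variables, then $R_G$ splits into at least two nonempty parts, no two of which share a value at any variable.*

**Proof.** Fix a variable $u$ that is linked to some variable. Each $v$ linked to $u$ partitions $L_u$ into at least two *cells*, one for each block of $R_{uv}$. We claim that any two cells are nested or disjoint.

Suppose instead that a cell $A$ of $v$ and a cell $A'$ of $w$ have elements
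$$a_0\in A\cap A',\qquad a_1\in A\setminus A',\qquad a_2\in A'\setminus A.$$
Then $v\ne w$. The projection of $R$ onto $(u,v,w)$ contains some tuple $(a_0,b,c)$. By the choice of the cells, it also contains tuples $(a_1,b,c_1)$ and $(a_2,b_2,c)$. Confine $u$ to $\{a_0,a_1,a_2\}$. Tameness gives a tuple with $(v,w)=(b_2,c_1)$. Among these three values of $u$, however, $b_2$ is compatible only with $a_2$, and $c_1$ only with $a_1$. This proves the claim.

The maximal cells therefore partition $L_u$ into at least two sets. The value of any variable linked to $u$ determines which of these sets contains the value of $u$. Hence any two variables linked to $u$ are linked to each other, and the maximal cells give the required splitting. $\Box$

We call the equivalence classes *groups* and the parts *branches*. The branches of a one-variable group are its single values. Each branch is the intersection of $R_G$ with a box.

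**Lemma 5.2.** *Let $R$ be a trimmed relation preserved by a conservative Mal'tsev operation and a conservative majority operation. Then $R=\prod_GR_G$, where $G$ ranges over the groups. The generating polynomial of $R$ has a read-once formula of depth $O(|D|)$.*

**Proof.** A relation preserved by a majority operation contains every tuple that satisfies all its binary projections [BP75]. Between different groups these projections are full, so $R=\prod_GR_G$.

The generating polynomial is thus a product over groups of sums over branches. Different groups involve disjoint sets of indeterminates, and so do different branches. A variable with a one-element list forms its own group and contributes one indeterminate. In every other group, passing to a branch shortens every list. Branches are preserved by both operations, so the result follows by induction on the largest list size. $\Box$

## 6. Hardness of Non-Decomposable Sets

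We allow an extension field in the next proposition because the intermediate case needs it.

**Proposition 6.1.** *Suppose that $\mathcal F$ is not decomposable over $K$. Then $\mathcal F$ realizes a NAND matrix over every non-exceptional field $K'\supseteq K$.*

**Proof.** By Corollary 4.6, we may assume that $\mathcal F$ is a Mal'tsev set. By Lemma 4.2, it suffices to realize over $K'$ a nonsingular matrix with no zero entry.

[Case 1: There is no conservative majority polymorphism.] Take the restriction and the variables $x,y,z$ from Lemma 3.2. Sum over all other variables with indeterminate weights. At the four solutions of $x+y+z=c$ we obtain nonzero polynomials, because distinct assignments give distinct monomials. At the other four points we obtain zero. Since $|K'|\ge4$, Lemma 4.3 gives weights that keep all four polynomials nonzero.

Now give $z$ the weights $(1,t)$ with $t\ne0$, and sum over $z$. The resulting matrix has no zero entry. Its cross ratio is $\kappa t^2$ or $\kappa t^{-2}$ for a constant $\kappa\ne0$. As $K'$ has at least two nonzero squares, some $t$ makes this different from 1.

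[Case 2: There is a conservative majority polymorphism.] Then some constraint does not agree on its support with a product of unary functions. Choose a restriction $f$ with this property and the smallest total list size. It is trimmed and has at least two variables. Let $R$ be its support.

Suppose that there is only one group. By minimality, $f$ is a product of unary functions on each branch. Branches use disjoint values, so these unary functions combine into a single product representation of $f$, a contradiction.

By Lemma 5.2, therefore, $R=R_G\times R_H$ for a partition into nonempty sets $G,H$. If the corresponding matrix had rank 1, then $f$ would be a scalar multiple of the product of two smaller restrictions, again a contradiction. So Lemma 4.4 gives a realized nonsingular matrix $M$. Its rows lie in $R_G$ and its columns in $R_H$, so it has no zero entry. $\Box$

## 7. Evaluation over the Exceptional Fields

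Throughout this section, $K$ is exceptional and one of the following holds.

- **(R)** $\mathcal F$ is a Mal'tsev set of relations.
- **(W)** $|K|\ge3$ and $\mathcal F$ realizes no NAND matrix.

In both cases $\mathcal F$ has a conservative Mal'tsev polymorphism $m$, so every restriction has tame support.

We first show how to add one value to a box without creating new tuples over the old values.

**Lemma 7.1.** *Let $R$ be tame, let $B$ be a box, and let $u\ne w$ be variables. Suppose that every value of $B_u$ occurs in $R\cap B$. Suppose also that some $z\in R$ has $z_u=b\notin B_u$ and $z_w\in B_w$. Then there is a box $B^+\supseteq B$, with $B^+_u=B_u\cup\{b\}$ and $B^+_w=B_w$, such that*

1. *some tuple of $R\cap B^+$ has $u=b$, and*
2. *every tuple of $R\cap B^+$ with $u\ne b$ lies in $B$.*

**Proof.** Among the tuples $z$ in the hypothesis with $z_u=b$, choose one that minimizes the set $J=\{j:z_j\notin B_j\}$. Let $B^+$ be the smallest box containing $B$ and $z$. By minimality, every tuple of $R\cap B^+$ with $u=b$ agrees with $z$ on $J$.

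Suppose that $t\in R\cap B^+$ has $t_u\ne b$ and $t_j=z_j$ for some $j\in J$. Choose $p\in R\cap B$ with $p_u=t_u$. The projection of $R\cap B^+$ onto $(u,j)$ contains $(t_u,p_j)$, $(t_u,z_j)$, and $(b,z_j)$, but not $(b,p_j)$. This contradicts tameness. $\Box$

The next lemma says that a group interacts with the other variables through at most one bit.

**Lemma 7.2.** *Let $f$ be a trimmed restriction with support $R$. Let $G$ be a group and let $H$ be the set of all other variables. Consider the nonzero rows $f(x,\cdot)$, indexed by $x\in R_G$.*

1. *If two tuples of $R_G$ agree at some variable, then their rows are proportional.*
2. *There are at most two proportionality classes of rows.*

**Proof.** (1) Suppose that two non-proportional rows both have $u=a$, where $u\in G$. Confine $u$ to $\{a\}$ and apply Lemma 4.4, obtaining $x,x',y,y',M,B,v,w$.

The variables $u$ and $v$ are distinct, hence linked. Choose $a'\in L_u$ in a different block of $R_{uv}$ from $a$. Since $w$ is not linked to $u$, some $z\in R$ has $z_u=a'$ and $z_w=y_w$. By the choice of $a'$,
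$$(a',x_v),\ (a',x'_v),\ (a,z_v)\notin R_{uv}.\tag{7.1}$$

[Case (R)] The matrix $M$ is a nonsingular 0–1 matrix with rectangular support. Thus $R\cap B$ consists of two tuples $p,p'$, which differ at both $v$ and $w$. Apply Lemma 7.1 with $b=a'$. By rectangularity, the projection of $R\cap B^+$ onto $(u,w)$ has all four pairs. Now delete $p'_v$ from the list of $v$. By (7.1), this removes only the tuple $p'$. Exactly three pairs remain, which contradicts tameness.

[Case (W)] Sum over all variables except $u,v,w$ with indeterminate weights, obtaining a function $g(u,v,w)$. The determinant of $g(a,\cdot,\cdot)$ on $B_v\times B_w$ is a nonzero polynomial, since the indicator weights of $B$ turn it into $\det M$. The polynomial $g(a',z_v,y_w)$ is also nonzero. By Lemma 4.3, with degrees 2 and 1, some weights keep both nonzero.

Give $v$ the weights $\alpha,\alpha',1$ on $x_v,x'_v,z_v$ and zero elsewhere, and sum over $v$. Consider the resulting matrix on $\{a,a'\}\times B_w$. By (7.1), its row $a'$ is a fixed nonzero vector, while its row $a$ ranges over all of $K^2$ as $\alpha,\alpha'$ vary. We can therefore make it a NAND matrix, a contradiction.

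(2) Fix $u\in G$. By (1), we can write $f(x,y)=g(x)h(x_u,y)$, where every row of $h$ is nonzero. In case (R), we take $h$ to be the projection of $R$ onto $\{u\}\cup H$. No $w\in H$ is linked to $u$, so the support of each row of $h$ attains every value in $L_w$. Suppose that three rows $a_1,a_2,a_3$ of $h$ are pairwise non-proportional.

For any chosen pair of these rows, we construct a $3\times2$ matrix $N$ that has no zero row and in which the chosen rows are independent. Apply Lemma 4.4 to the two chosen rows of $h$, obtaining a box $B$ and a variable $w\in H$. The columns of $N$ will be indexed by $B_w$.

- In case (R), use Lemma 7.1 to add the third value of $u$, and let $N$ be the projection of $h\cap B^+$ onto $(u,w)$. This relation is preserved by $m$. The chosen rows are the two unit vectors, and by rectangularity the third row is also a unit vector.
- In case (W), sum $f$ over all variables except $u,w$ with indeterminate weights. Each resulting row is the corresponding sum for $h$, multiplied by a nonzero polynomial in the weights of $G\setminus\{u\}$. So the determinant of the chosen rows and the entries of the third row are nonzero polynomials. Lemma 4.3, applied to the determinant and one such entry, gives a realized matrix $N$.

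Let $N$ be the matrix for the pair $a_1,a_2$. At most one pair of its rows is proportional. Let $N'$ be the matrix for that pair, or let $N'=N$ if there is none. The three $2\times2$ matrices
$$E_i=N(a_i,\cdot)^{T}N'(a_i,\cdot)\qquad(i=1,2,3)$$
have rank 1 and are pairwise non-proportional.

In case (R), each $E_i$ has one nonzero entry. The relation $\exists a\,[N(a,c)\wedge N'(a,c')]$ is preserved by $m$ and contains exactly three of four pairs. This is impossible.

In case (W), weighting $u$ and summing over it realizes every linear combination of the $E_i$. These matrices are linearly independent. Otherwise $E_3=\alpha E_1+\beta E_2$ with $\alpha\beta\ne0$. Since $E_3$ has rank 1 and the first two rows of $N$ are independent, all rows of $N'$ would then be proportional.

The span of the $E_i$ is thus given by one nontrivial linear equation in the four entries. If the equation has a single nonzero coefficient, put 0 in that entry and 1 in the others. Otherwise, put 0 in an entry chosen so that two or three nonzero coefficients remain. As $|K|\ge3$, the equation then has a solution in which the other three entries are nonzero. Either way we realize a NAND matrix, a contradiction. $\Box$

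We next describe the weights on these bits. The statement parallels the analysis of affine constraints in [CLX14, GHLX11].

**Lemma 7.3.** *In case (W), every realized function $g:\{0,1\}^r\to K\setminus\{0\}$ has the form $c\,(-1)^{q(x)}\prod_i\omega_i(x_i)$, where $c\in K$ and $q$ is an integer quadratic polynomial.*

**Proof.** By Lemma 4.2, the cross ratio of any two variables, with the others fixed, is $\pm1$. We claim that it does not depend on the fixed values.

Otherwise, fixing variables gives a function $g(x,y,z)$ whose cross ratio in $x,y$ is 1 at $z=0$ and $-1$ at $z=1$. Rescale so that $g(x,y,0)=1$. The cross ratios involving $z$ show that the four values $g(x,y,1)$ agree up to sign. Hence three of them equal some $s\ne0$ and the fourth equals $-s$. Summing over $z$ with weights $(s,1)$ gives a NAND matrix, a contradiction.

Let $\lambda_{ij}$ be the constant cross ratios. All cross ratios of $g/\prod_{i<j}\lambda_{ij}^{x_ix_j}$ equal 1. Flipping any one variable therefore multiplies this function by a constant, so it is a product of unary functions. $\Box$

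We use the following case of the algorithm for affine constraints of Cai, Lu, and Xia [CLX14].

> Given an affine subspace $S\subseteq\mathbb F_2^n$, an integer linear polynomial $\ell$, and an integer quadratic polynomial $q$, the Gaussian integer $\sum_{\beta\in S}\mathrm i^{\,\ell(\beta)+2q(\beta)}$ can be computed in polynomial time. Here $\ell$ and $q$ are evaluated on 0–1 vectors.

It follows that, over an exceptional field, every sum
$$\sum_{\beta\in S}(-1)^{q(\beta)}\prod_j\omega_j(\beta_j),\qquad \omega_j:\{0,1\}\to K,\tag{7.2}$$
can be computed in polynomial time. A zero weight merely adds an equation to $S$. In $\mathbb F_2$ and $\mathbb F_3$, all other weights are images of the integers $\pm1$. In $\mathbb F_5$, they are images of powers of $\mathrm i$ under the ring homomorphism $\mathbb Z[\mathrm i]\to\mathbb F_5$ that sends $\mathrm i$ to 2.

**Proposition 7.4.** *The generating polynomial of a restriction with $n$ variables can be evaluated at points of $K$ by a Boolean circuit of size polynomial in $n$.*

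**Proof.** We may assume that the restriction $f$ is trimmed. Let $R$ be its support and let $G_1,\dots,G_r$ be its groups. Name the proportionality classes of rows of $G_j$ by bits, and choose a representative $\rho_j(\beta)\in R_{G_j}$ of each class $\beta$. For $x\in R_{G_j}$ in class $\beta$, define the scalar $g_j(x)$ by
$$f(x,\cdot)=g_j(x)\,f(\rho_j(\beta),\cdot).$$
Put $A(\beta_1,\dots,\beta_r)=f(\rho_1(\beta_1),\dots,\rho_r(\beta_r))$. Replacing the groups by their representatives one at a time shows that the generating polynomial of $f$ equals
$$\sum_\beta A(\beta)\prod_{j=1}^rZ_j(\beta_j),\qquad\text{where}\quad Z_j(b)=\sum_{x\in R_{G_j}\text{ in class }b}g_j(x)\prod_{v\in G_j}X_{v,x_v}.\tag{7.3}$$

Choose one variable $u_j$ from each group. By Lemma 7.2(1), two representatives of a group differ at every variable, and the box they span contains no other tuple of $R_{G_j}$. So $A$ is obtained, without cancellation, by confining $f$ to a box and summing over all variables except the $u_j$. Thus $A$ is realized, and its support is affine by Lemma 3.1.

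In case (R), $A$ is the indicator function of its support. In case (W), choose coordinates that freely parametrize the support, sum over the remaining ones, and apply Lemma 7.3. In both cases, once the values $Z_j(b)$ are known, (7.3) is a constant multiple of a sum of the form (7.2). The description of $A$ has polynomial length and is built into the circuit.

To compute $Z_j(b)$, split the sum according to the value $a$ of $u_j$. By Lemma 7.2(1), this value determines the class. Fix a column $y$ with $f(\rho_j(b),y)\ne0$, so that $g_j(x)=f(x,y)/f(\rho_j(b),y)$ on class $b$. The part with $u_j=a$ is then a constant multiple of $X_{u_j,a}$ times the generating polynomial of a restriction on $G_j\setminus\{u_j\}$. Each variable of this restriction is linked to $u_j$, so its trimmed list is strictly shorter than before.

The recursion has depth at most $|D|$, and at each step a variable passes to at most $|D|$ subproblems. Since $D$ is fixed, there are $O(n)$ subproblems, each handled by a polynomial-size circuit. $\Box$

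## 8. The Classification Theorem

**Proof of Theorem 1.1.** (1) If $\mathcal F$ is decomposable, then $f_\Omega$ agrees on its support with a product of unary functions. So $P_\Omega$ is zero, or it is obtained from the generating polynomial of that support by scaling the indeterminates. Lemma 5.2 applies.

(2) This follows from Propositions 6.1 and 4.1.

(3) If $\mathcal F$ realizes a NAND matrix, then it is complete by Proposition 4.1. Otherwise, it is a Mal'tsev set by Corollary 4.6. Then (R) holds if $K=\mathbb F_2$, and (W) holds if $K$ is $\mathbb F_3$ or $\mathbb F_5$. Proposition 7.4 gives the Boolean circuits. The fields $\mathbb F_4$, $\mathbb F_9$, and $\mathbb F_{25}$ are not exceptional, so Propositions 6.1 and 4.1 give completeness over $\mathbb F_{p^2}$. Hence $\mathcal F$ is intermediate.

For a Mal'tsev set of relations, (R) holds directly and the same conclusion follows. A set that is not a Mal'tsev set realizes a NAND matrix, so it is complete. $\Box$

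The criteria are explicit for relations over every field, and for weighted constraints over every field except $\mathbb F_3$ and $\mathbb F_5$. For weighted constraints over these two fields, the complete and intermediate cases are separated by the existence of a gadget for a NAND matrix. We do not give a procedure for deciding this condition.

The corollaries concern $Q_\Omega$, in which the value 0 always has weight 1. Call a weight $\omega$ on $\{0,1\}$ *normalized* if $\omega(0)=1$.

**Lemma 8.1.** *Let $D=\{0,1\}$. Suppose that $\mathcal F$ realizes a NAND matrix, and that it realizes some unary function $(0,c)$ with $c\ne0$ using only normalized weights. Then every family in VNP is a $p$-projection of a polynomial-size family $(Q_{\Omega_n})$.*

**Proof.** In the projection of Proposition 4.1, all weights containing an indeterminate are already normalized. Replace each constant weight $(a,b)$ with $a\ne0$ by $(1,b/a)$. Replace each weight $(0,b)$ by the given gadget. The original polynomial is a scalar multiple of the new one, say by $\kappa$. An additional unconstrained variable with weight $(1,\kappa-1)$ supplies this factor. $\Box$

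**Proof of Corollary 1.2.** By Lemma 3.1, a set of Boolean relations is a Mal'tsev set exactly when all its relations are affine. An affine relation preserved by a majority operation is defined by its binary projections. Hence the given $\mathcal F$ is not decomposable. Outside the excluded case, it realizes a NAND matrix by Corollary 4.6 or Proposition 6.1. We now construct the unary gadget for Lemma 8.1.

Suppose that some relation is not affine. Together with the constraint $x=0$, it implements $x\vee y$, $x\le y$, or $\neg(x\wedge y)$, with uniquely determined auxiliary variables [CKS01, Lemma 5.30]. The constraint $x=0$ is the normalized weight $(1,0)$. Sum over $y$ with weight $(1,0)$ in the first case and $(1,-1)$ in the other two. The result is $(0,\pm1)$.

Suppose that all relations are affine and $K$ is not exceptional. Take a relation that is not defined by equations with at most two variables each. It is nonempty. If it omits the zero tuple, choose a tuple of minimum Hamming weight and fix its zero coordinates to 0. Only this tuple remains, and it yields $(0,1)$.

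Otherwise the relation is a linear space. Choose coordinates that freely parametrize it. Some other coordinate $z$ depends on at least two of them, say $x$ and $y$. Fix the remaining free coordinates to 0, and sum over the dependent coordinates other than $z$. This gives $z=x+y$. Choose $t\ne0$ with $t^2\ne1$. Summing over $x,y$ with weights $(1,t)$ and $(1,-1/t)$ gives $(0,t-1/t)$.

In the excluded case, Proposition 7.4 applies over $\mathbb F_p$, and the preceding argument applies over $\mathbb F_{p^2}$. Lemma 2.1 finishes the proof. $\Box$

**Proof of Corollary 1.3.** We have
$$1+\mathrm{Cut}_n=\sum_{\sigma\in\{0,1\}^n,\ \sigma_n=0}\ \prod_{i<j,\ \sigma_i\ne\sigma_j}X_{ij}.\tag{8.1}$$

Let $K$ be non-exceptional, and choose $t\ne0$ with $t^4\ne1$. Let $\mathcal F$ consist of the binary Boolean constraint with value 1 on equal arguments and $t$ on unequal ones. It realizes a NAND matrix by Lemma 4.2. Summing over one argument with weight $(1,-1/t)$ gives $(0,t-1/t)$, so Lemma 8.1 applies.

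For an instance $\Omega$ on $n-1$ variables, $Q_\Omega$ is a projection of (8.1). Namely, substitute $X_{i,1}$ for the edge indeterminate $X_{in}$, and substitute $t^r$ for $X_{ij}$ when $r$ constraints join $i$ and $j$. Thus, for every $(g_n)$ in VNP, the family $(1+g_n)$ is a $p$-projection of $(1+\mathrm{Cut}_n)$. The same substitutions project the cut enumerator onto $(g_n)$.

Let $K$ be exceptional. A zero edge value in (8.1) imposes the equation $\sigma_i=\sigma_j$. A nonzero value $c$ contributes $c^{\sigma_i}c^{\sigma_j}(c^{-2})^{\sigma_i\sigma_j}$, and $c^{-2}=\pm1$. So (8.1) is a sum of the form (7.2), and it can be evaluated in polynomial time. Since the family is complete over $\mathbb F_{p^2}$, Lemma 2.1 applies. $\Box$

## 9. Proof of Proposition 4.1

[Boolean relations] Rename the values, and scale the rows and columns of the given NAND matrix, so that it becomes $1-xz$. Here $x$ ranges over a two-element list $L$ and $z$ over a possibly different one. For $x_1,\dots,x_r\in L$, the set $\mathcal F$ realizes
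$$\sum_z(-1)^z\prod_{i=1}^r(1-x_iz)=1-\prod_{i=1}^r(1-x_i)=OR(x_1,\dots,x_r).$$
It then realizes
$$\sum_{y\in L}(-1)^{1-y}\,OR(x,y)\,OR(x',y)=1-xx'.$$
The product of this function with $OR(x,x')$ is the relation $x\ne x'$. We can therefore negate variables and realize every clause, and hence every relation on $L$. From now on the two elements of $L$ may be named in either order.

[Formulas] Write $g_n(Y)=\sum_e\phi_n(Y,e)$, where $\phi_n$ is a polynomial-size formula with fan-in 2. Take the $e_j$ as Boolean variables, and add a Boolean variable $s_\gamma$ for each node $\gamma$ of $\phi_n$. Impose the following constraints and weights.

- At the root, $s_\gamma=1$.
- At a product gate with children $\alpha,\beta$, we require $s_\gamma=s_\alpha=s_\beta$.
- At a sum gate with children $\alpha,\beta$, we require $s_\gamma=s_\alpha+s_\beta$ over the integers.
- At a leaf labeled $e_j$, we require $s_\gamma\le e_j$.
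- At a leaf labeled by a constant or an indeterminate $a$, the variable $s_\gamma$ has weight $(1,a)$.

Fix $e$ and consider the subformula at $\gamma$, disregarding the root condition. By induction, its total weight is 1 when $s_\gamma=0$, and it is the value of the subformula when $s_\gamma=1$. The total weight of all assignments is therefore $g_n(Y)$.

Only a fixed finite set of relations has been used. Replacing each occurrence by a gadget gives an $\mathcal F$-instance of polynomial size.

[Substitution] The constant weights on any one variable multiply to a constant weight, which a projection may substitute. A projection may not substitute a product of a constant and an indeterminate, so we move each indeterminate to a variable of its own.

For each leaf $\gamma$ labeled by an indeterminate $Y_i$, add a new variable $z$. Join it to $s_\gamma$ by a gadget for equality on $L$, and move the weight $(1,Y_i)$ to $z$. Let $\omega$ be the constant weight that this gadget puts on $z$. We may assume that $\omega$ vanishes outside $L$. It is nonzero on $L$, because equality has nonzero diagonal entries.

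Replace $\omega$ by the indicator function of $L$. The gadget now computes $1/\omega(s_\gamma)$ when $s_\gamma=z\in L$, and 0 otherwise. Multiplying the constant weight of $s_\gamma$ by $\omega$ restores equality.

The variable $z$ occurs in no other gadget. We can thus substitute $X_{z,0}=1$, $X_{z,1}=Y_i$, and $X_{z,a}=0$ for $a\notin L$. Every other variable receives only constants. This is the required projection. Applying it to a VNP-complete family shows that $\mathcal F$ is complete. $\Box$
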